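# The Metropolis process for planted clique: all temperatures, simulated annealing, and the recovery threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Plant a clique of size $k$ in $G(n,1/2)$. For $k=\lfloor n^\alpha\rfloor$ with $\alpha<1$, we prove that the Metropolis process started from the empty clique cannot reach a clique of size $(1+\varepsilon)\log_2 n$ in polynomial time, at any temperature. The same holds for simulated annealing with any cooling schedule and for simulated tempering. We also determine the recovery time at fixed temperature: it is polynomial if and only if $k\ge n2^{-O(\sqrt{\log n})}$. These results answer two questions of Chen, Mossel and Zadik and one of Jerrum.

## 1. Introduction

Logarithms are in base 2. Fix a set $P$ of $k$ out of $n$ vertices, where $1\le k\le n/2$. In the graph $G$, every pair inside $P$ is an edge. All other pairs are called *random*, and are edges independently with probability $1/2$. The case $k=1$ is $G(n,1/2)$. The *overlap* of a set $x$ is $|x\cap P|$. Put
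$$\nu=\log n,\qquad \ell=\lceil\log\log n\rceil,\qquad L=\log(n/k).$$
Throughout, $n$ is large, and "whp" means with probability $1-o(1)$.

### 1.1 The processes

**Metropolis.** Fix positive weights $w(0),\dots,w(n)$. From a clique $x$, pick a uniform vertex $v$. If $x'=x\triangle\{v\}$ is a clique, move there with probability $\min\{1,w(|x'|)/w(|x|)\}$. In the notation of [2], $w(j)=e^{\beta h_j}$. *Jerrum's process* is the case $w(j)=\lambda^j$, where $\lambda=e^\beta\ge1$.

**Annealing.** The step from time $t$ to time $t+1$ is a step of Jerrum's process with parameter $\lambda_t$. The schedule $1\le\lambda_0\le\lambda_1\le\dots\le\infty$ is fixed before the run.

**Tempering.** States are pairs $(x,i)$ with $0\le i\le M$. We are given positive weights $w_i(j)$ such that $w_i(j+1)/w_i(j)$ is nondecreasing in $i$. With a fixed probability $\theta$, make a Metropolis step with weights $w_i$. Otherwise propose $i'=i\pm1$ uniformly and, if it is in range, accept it with probability $\min\{1,w_{i'}(|x|)/w_i(|x|)\}$. This includes the standard choice $w_i(j)=e^{\beta_ih_j}/\widehat Z_i$, with $h$ nondecreasing, any $\beta_0<\dots<\beta_M$, and any $\widehat Z_i>0$.

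We write $X_t$ for the clique at time $t$. Unless stated otherwise, $X_0=\varnothing$, and tempering starts at $i=0$. For annealing let $\lambda_*=\sup_t\lambda_t$. For the other processes let $\lambda_*$ be the maximum of $1$ and all ratios $w(j+1)/w(j)$, or $w_i(j+1)/w_i(j)$, with $j\le2\nu$.

### 1.2 Previous results

Let $k=\lfloor n^\alpha\rfloor$. For $\alpha<1/2$, Jerrum [1] proved that from *some* initial clique his process needs $n^{\Omega(\log n)}$ steps to reach size $(1+\varepsilon)\log n$. He asked about the empty start, about larger $\alpha$, and about simulated annealing.

The strongest previous results that I know of are those of Chen, Mossel and Zadik [2]. They extended the worst-case-start bound to every $\alpha<1$. From the empty clique they proved the following.

- For 1-Lipschitz $h$, reaching size $(1+\varepsilon)\log n$ takes $n^{\Omega(\log n)}$ steps if $\beta=o(\log n)$. So does reaching overlap $\gamma\log n$, where $\gamma<1-\alpha$, if $\beta\le\gamma\ln n$.
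- Jerrum's process needs superpolynomial time if $\beta=\omega(\log n)$.
- Tempering needs superpolynomial time if it uses $o(\log n)$ inverse temperatures, all $O(1)$.

They left two cases open: $\beta=C\log n$ for an arbitrary constant $C$, and $k=n^{1-o(1)}$. In particular, they asked whether failure persists for $k=n/\mathrm{polylog}\,n$.

Chen, Mikulincer, Reichman and Wein [3] proved lower bounds for arbitrary schedules on specially constructed graphs. They record the all-temperature problem for planted clique as open, and remark that $n^{O(\log n)}$ steps suffice. Gheissari, Jagannath and Xu [4] recover planted cliques of order $\sqrt n$ with a different chain, whose states are all vertex subsets.

### 1.3 New results

**Theorem 1 (lower bound).** There is an absolute constant $C$ with the following property. Let $a,r\in[1,L]$, with $r$ an integer, and put
$$\tau=\min\{t:\ |X_t|\ge\nu+a\ \text{ or }\ |X_t\cap P|\ge r\},\qquad \Delta=\min\Big\{\frac{a^2}2,\ Lr-\frac{r^2}2\Big\}.$$
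Whp $G$ is such that, for all three processes, all choices of their parameters, and all integers $T\ge1$,
$$\Pr(\tau\le T)\le T\cdot\min\{\lambda_*,T\}^{C\ell^3}\cdot2^{-\Delta+C(\nu+L\ell)}.$$

**Corollary 2.** Fix $\alpha\in[0,1)$ and $\varepsilon,\gamma\in(0,1-\alpha]$, and let $k=\lfloor n^\alpha\rfloor$. Let $\tau$ be the first time the size is at least $(1+\varepsilon)\log n$ or the overlap is at least $\gamma\log n$. The following hold whp for each of the three processes.

1. With no restriction on the temperatures, $\tau\ge n^{\Omega(\log n/(\log\log n)^3)}$.
2. If $\log\lambda_*=o(\log^2n/(\log\log n)^3)$, then $\tau\ge n^{(\delta-o(1))\log n}$, where $\delta=\min\{\varepsilon^2/2,\ (1-\alpha)\gamma-\gamma^2/2\}$. This includes $\beta=C\log n$ for every constant $C$ and every 1-Lipschitz $h$.
3. With no restriction on the temperatures, during any fixed polynomial number of steps the size stays below $\log n+O(\sqrt{\log n}\,(\log\log n)^{3/2})$, and the overlap stays $O((\log\log n)^3)$.

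**Theorem 3 (upper bound).** There is an absolute constant $C$ such that the following holds whp when $\nu^4\le k\le n/2$. For every finite $\beta\ge0$, every initial clique, and every
$$t\ge 2^{L^2/2+C((1+\beta)\nu+L\ell)},$$
the state $X_t$ of Jerrum's process is within total variation distance $2/n$ of the random subset of $P$ that contains each vertex independently with probability $\lambda/(1+\lambda)$.

**Corollary 4.** Let $\nu^4\le k\le n/2$, and let $\tau_{\rm rec}$ be the first time that $X_t\subseteq P$ and $|X_t|\ge k/3$. For Jerrum's process, whp
$$\log\tau_{\rm rec}=L^2/2+O((1+\beta)\nu+L\ell).$$
In particular:

1. For fixed $\beta\ge0$, recovery takes polynomial time if and only if $k\ge n2^{-O(\sqrt{\log n})}$.
2. For $k=\lfloor n^\alpha\rfloor$ with $0<\alpha<1$, and $\beta=o(\log n)$, we have $\tau_{\rm rec}=n^{((1-\alpha)^2/2+o(1))\log n}$.

Moreover, if $L/\sqrt{\nu\ell^3}\to\infty$, then whp $\tau_{\rm rec}$ is superpolynomial for all three processes, whatever their parameters.

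Thus failure does extend to $\beta=C\log n$ and to annealing. It also extends to a range of $k=n^{1-o(1)}$, but not to $k=n/\mathrm{polylog}\,n$. At extremely low temperatures the exponent in Corollary 2(1) loses a factor $\ell^3$, and I do not claim that this loss is necessary.

### 1.4 Method

Below size about $\log n$, every clique has many extensions, and the process spreads almost evenly over cliques. Above that size, we bound the possible concentration by a factor $\min\{\lambda_*,T\}$ per level (Section 3). For reversible chains this builds on the time-reversal and birth–death comparison of [2]. Annealing needs a separate argument.

We cannot afford this factor over $\varepsilon\log n$ levels. The main new step (Section 4) shows that we need it over only $O(\ell^3)$ levels. Already at size $\log n+O(\ell^3)$, the cliques from which a target can be reached without going lower are almost as rare as the targets themselves. Such "gateways" were introduced by Jerrum [1], at size $(1+\Omega(1))\log n$. Selecting sets along a path so that each brings a prescribed number of new vertices is an idea from the overlap-gap argument of Wein [5]. We use a multiscale version of it.

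## 2. Preliminaries for the lower bound

Put
$$m=\lfloor\nu\rfloor-3\ell,\qquad d_j=n2^{-j-1},\qquad \mu_j=\frac{n^j2^{-\binom j2}}{j!},\qquad \bar\mu_j=\mu_{\min(j,m)}.$$
For $j<m$ we have $d_j\ge\nu^3$. Before planting, a $j$-set has $\mathrm{Bin}(n-j,2^{-j})$ common neighbours. By Chernoff's bound and a union bound over at most $n^\nu$ sets, whp
$$\text{every clique of size }j<m\text{ has at least }d_j\text{ common neighbours.}\tag{1}$$

Let $q=\lceil\nu+a\rceil$. A *target* is a vertex set $y$ with $|y|\le q$ and $|y\cap P|\le r$, with equality in at least one of these. If $\tau<\infty$, then $X_\tau$ is a target.

The expected number of cliques of size $j$ and overlap $i$ is at most
$$\frac{k^in^{j-i}}{i!(j-i)!}2^{-\binom j2+\binom i2}\le\mu_j\binom ji2^{-(Li-i^2/2)}.$$
Since $r\le L$, the expected number of target cliques of size $j$ is at most $2^j\mu_j2^{-\Delta}$ for $j<q$, and at most $2^q\mu_q$ for $j=q$. For $j\ge m$, completing the square gives
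$$\mu_j/\mu_m\le2^{[(m-\nu-1/2)^2-(j-\nu-1/2)^2]/2}\le n\,2^{-(j-\nu-1/2)^2/2}.$$
Also $q\le2\nu+1$ and $(q-\nu-1/2)^2\ge a^2-\nu$. Hence
$$\mathbb E\sum_{y\text{ target clique}}\frac1{\bar\mu_{|y|}}\le n^{O(1)}2^{-\Delta}.\tag{2}$$

## 3. An occupation bound

**Lemma 5.** Assume (1), and put $\Lambda=\min\{\lambda_*,T\}$. For each of the three processes and every clique $x$ of size $j\le2\nu$,
$$\sum_{t=0}^T\Pr(X_t=x)\le n^8\,T\,\Lambda^{\max(j-m,0)}/\bar\mu_j.$$

### Proof for Metropolis and tempering

Metropolis is the case $M=0$, $\theta=1$ of tempering. Let $K$ be the transition matrix. It is reversible with respect to the weights $w_i(|x|)$. At size $j$ and index $i$, each possible addition and each deletion has probability, respectively,
$$\xi_i^\pm(j)=\frac\theta n\min\{1,w_i(j\pm1)/w_i(j)\}.$$
Consider the continuous-time chain $(X,I)$ with generator $K-\mathrm{Id}$, and its discounted Green function
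$$R=\int_0^\infty e^{-t/T}e^{t(K-\mathrm{Id})}\,dt=\sum_{t\ge0}(1+1/T)^{-t-1}K^t.$$
Entrywise, $\sum_{t\le T}K^t\le4R$.

Define a continuous-time comparison chain $(Y,J)$ on pairs $(j,i)$.

- The first coordinate decreases by one at rate $j\xi_i^-(j)$.
- It increases by one at rate $d_j\xi_i^+(j)$ if $j<m$, and at rate $0$ otherwise.
- The second coordinate moves at the rates that $I$ has at a clique of size $j$.

Let $g(j,i)$ be the discounted Green function of this chain from $(j,i)$ to $(0,0)$.

The chains can be coupled to preserve the inequalities $Y\le|X|$ and $J\le I$. Each jump changes one coordinate by one, so it is enough to compare rates in a coordinate where the chains agree. If $Y=|X|$ and $J\le I$, then $Y$ has the smaller upward rate and the larger downward rate. This follows from (1) and the monotonicity of $w_i(j+1)/w_i(j)$ in $i$. That monotonicity also says that $w_{i+1}(j)/w_i(j)$ is nondecreasing in $j$, which gives the same comparison when $J=I$ and $Y\le|X|$. Therefore
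$$R((x,i),(\varnothing,0))\le g(j',i)\qquad\text{for all }j'\le|x|.$$

Put $F_j=\sum_iw_i(j)g(j,i)/w_0(0)$. Use reversibility of $K$ and take $j'=j$ or $j'=m$. For $|x|=j\le 2\nu$ this gives
$$\sum_{t\le T}\Pr(X_t=x)\le4F_j,\qquad\text{and, if }j\ge m,\quad\sum_{t\le T}\Pr(X_t=x)\le4\lambda_*^{\,j-m}F_m.\tag{3}$$

On the closed set $\{j\le m\}$, the comparison chain is reversible with respect to
$$\frac{d_0\cdots d_{j-1}}{j!}\,w_i(j)=2^{-j}\mu_jw_i(j).$$
So $2^{-j}\mu_jF_j$ is the expected discounted time it spends at level $j$ when started from $(0,0)$. This is at most $T$, and hence
$$F_j\le nT/\mu_j\qquad(j\le m).\tag{4}$$

For $j>m$, the resolvent equation reads
$$\frac{g(j,i)}T=j\xi_i^-(j)\big(g(j-1,i)-g(j,i)\big)+\sum_{i'=i\pm1}\mathrm{rate}_j(i\to i')\big(g(j,i')-g(j,i)\big).$$
Multiply by $w_i(j)/w_0(0)$ and sum over $i$. The last terms cancel by detailed balance. Since $j\,w_i(j)\xi_i^-(j)\le w_i(j-1)$, we obtain $F_j\le TF_{j-1}$. Together with (3) and (4), this proves the bound. ∎

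### Proof for annealing

Let $K_t$ be the transition matrix with parameter $\lambda_t$. For a measure $\phi$ on cliques, the net flow in one step from a clique $x$ to a clique $x+v$ is
$$\big(\phi(x)-\phi(x+v)/\lambda_t\big)/n.\tag{5}$$
We bound the law of $X_t$ by a combination of two measures.

Let $\psi_j=16^j/\mu_j$ for $j<m$, and $\psi_j=0$ for $j\ge m$. For $1\le j<m$ we have $\psi_j/\psi_{j-1}=4j/d_j\le1/2$. Put
$$\psi(x)=\psi_{|x|},\qquad\tilde\lambda_t=\min\{\lambda_t,T\},\qquad\phi_t(x)=\psi_{m-1}\tilde\lambda_t^{\,|x|-m},\qquad\delta_t=\frac1{\tilde\lambda_t}-\frac1{\tilde\lambda_{t+1}}.$$
Then $\delta_t\ge0$ and $\sum_t\delta_t\le1$. We claim the pointwise inequalities
$$\phi_tK_t\le(1+\tfrac1T)\phi_t,\qquad\psi K_t\le(1-\tfrac1n)\psi+\tfrac mn\phi_t,\qquad\phi_t\le\phi_{t+1}+\delta_t\psi.\tag{6}$$

*First inequality.* The flow (5) for $\phi_t$ is zero if $\lambda_t\le T$. Otherwise it lies between $0$ and $\phi_t(x+v)/(nT)$. Each clique receives flow from at most $n$ smaller cliques.

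*Second inequality.* At a clique $x$ of size $j<m$, (1) and (5) give
$$n(\psi K_t-\psi)(x)\le j\psi_{j-1}-d_j\psi_j/2\le-d_j\psi_j/4\le-\psi_j,$$
where the term $j\psi_{j-1}$ is absent for $j=0$. At size $m$, we have $\psi K_t=m\psi_{m-1}/n=(m/n)\phi_t$. At larger sizes, $\psi K_t=0$.

*Third inequality.* This is clear at sizes at least $m$. At size $m-i$ with $i\ge1$,
$$\phi_t-\phi_{t+1}\le i\delta_t\psi_{m-1}\le2^{i-1}\delta_t\psi_{m-1}\le\delta_t\psi_{m-i}.$$

By (6) and induction, the law of $X_t$ is at most $A_t\phi_t+B_t\psi$, where $A_0=0$, $B_0=1$, and
$$A_{t+1}=(1+\tfrac1T)A_t+\tfrac mnB_t,\qquad B_{t+1}=(1-\tfrac1n)B_t+\delta_tA_{t+1}.$$
These recursions give
$$A_{t+1}+mB_{t+1}\le(1+m\delta_t)(1+\tfrac1T)(A_t+mB_t).$$
So $A_t+mB_t\le me^{m+1}\le n^2$ for $t\le T$.

For $|x|=j<m$ we have $\phi_t(x)\le\psi(x)\le n^4/\mu_j$. For $j\ge m$ we have $\psi(x)=0$ and $\phi_t(x)\le n^5\Lambda^{j-m}/\mu_m$. Summing over $t\le T$ proves the bound. ∎

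## 4. Gateways just above size $\log n$

Set
$$\eta=5\ell,\qquad D=2\ell,\qquad b=2\eta(D+3),\qquad p=\lceil\nu\rceil+(D+2)b.$$
Thus $p-m=O(\ell^3)$.

A *gateway* is a $p$-clique that is joined to a target clique of size greater than $p$ by single-vertex additions and deletions, through cliques of size at least $p$ and overlap at most $L$.

**Proposition 6.** Whp the number of gateways is at most $\mu_m2^{-\Delta+O(\nu+L\ell)}$.

A path from a gateway to a target may be very long and may reuse vertices many times. Instead of counting paths, we extract from each path a certificate whose description cost is covered by the edges it forces.

### 4.1 Counting certificates

A *certificate* is a sequence of vertex sets $\sigma=(y;z_0,\dots,z_h)$ such that:

- $y$ is a target of size greater than $p$, and $z_0\subseteq y$;
- each $z_i$ has size $p$, and consecutive $z_i$ are distinct;
- the union $V(\sigma)$ of all these sets has at most $\nu^3$ vertices.

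It is *present* if all its sets are cliques of $G$. Let $e(\sigma)$ be the number of random pairs that lie inside some $z_i$ but not inside $y$. Then
$$\Pr(\sigma\text{ is present})=\Pr(y\text{ is a clique})\,2^{-e(\sigma)}.$$
Give a vertex $v$ the cost $c(v)=\log k=\nu-L$ if $v\in P$, and $c(v)=\nu$ otherwise. Note that $\sum_v2^{-c(v)}\le2$. The *score* of $\sigma$ is
$$\Psi(\sigma)=e(\sigma)-\sum_{v\in V(\sigma)\setminus y}c(v)-\eta\sum_{i=1}^h|z_i\setminus z_{i-1}|.$$

**Lemma 7.** $\displaystyle\ \mathbb E\sum_{\sigma\text{ present}}2^{\Psi(\sigma)}\le n^{O(1)}\mu_m2^{-\Delta}.$

*Proof.* Fix $y$. We bound the sum of $2^{\Psi(\sigma)-e(\sigma)}$ over all certificates starting with $y$.

There are at most $2^q$ choices of $z_0$. Split each transition $z_{i-1}\to z_i$ canonically into $|z_i\setminus z_{i-1}|$ single swaps. For each swap record the deleted vertex, the inserted vertex, and one bit saying whether the transition is complete. This record determines $\sigma$.

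Each swap contributes a factor $2^{-\eta}$ to $2^{\Psi(\sigma)-e(\sigma)}$. It contributes a further factor $2^{-c(v)}$ if the inserted vertex $v$ has not been seen before, in $y$ or in an earlier swap. At most $\nu^3$ vertices have been seen before. So the total weight of the choices for one swap is at most
$$2p(\nu^3+2)2^{-\eta}\le1/2.$$
Summing over the number of swaps, the total for $y$ is at most $2^{q+1}$.

The expectation is therefore at most $2^{q+1}$ times the expected number of target cliques of size greater than $p$. Now apply (2). ∎

Since $\mu_m\le2^{\nu^2/2+O(\nu)}$, Lemma 7 and Markov's inequality show that whp
$$\text{every present certificate has score at most }\nu^2.\tag{7}$$

### 4.2 Extracting a certificate

The next lemma is deterministic.

**Lemma 8.** If (7) holds, every gateway is the last set of a present certificate of score at least $-2\eta L$.

*Proof.* Let $x$ be a gateway, and follow its path backwards from the target $y$. Maintain a $p$-subset of the current clique. Whenever one of its vertices is deleted, replace it by another vertex of the current clique. This gives $p$-cliques
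$$x_0\subseteq y,\quad x_1,\quad\dots,\quad x_{t_*}=x,$$
all of overlap at most $L$, with $|x_t\setminus x_{t-1}|\le1$.

Put $\kappa_i=2\eta(i+1)$ and $b_i=(D+1-i)b$. For $0\le i\le D$,
$$b_i\ge1,\qquad p-\nu-b_i\ge b,\qquad b-\eta-\kappa_i\ge2\eta.\tag{8}$$

**The construction.** Stage $i$ begins with an index $t_i$ and a present certificate $\rho_i$ whose last set is $x_{t_i}$. Initially $t_0=0$ and $\rho_0=(y;x_0)$.

An *extension* of $\rho_i$ is a present certificate obtained by appending zero or more sets to $\rho_i$. These sets need not lie on our path. For an extension $\sigma$, let $W_i(\sigma)$ be the union of $x_{t_i}$ and the appended sets. When $i=0$, include $y$ in this union too.

Choose an extension $\sigma_i$ of $\rho_i$ that maximizes
$$\Psi(\sigma)-\kappa_i|W_i(\sigma)|.$$
A maximizer exists, because only finitely many certificates have score above any given value. Write
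$$W_i=W_i(\sigma_i),\qquad s_i=|W_i|-p,\qquad S_i=V(\sigma_i),\qquad o_i(z)=|z\setminus(S_i\cup P)|.$$

Let $t_{i+1}$ be the *last* index $t$ with $o_i(x_t)\le b_i$. Since $o_i(x_{t_i})=0$, we have $t_{i+1}\ge t_i$. Obtain $\rho_{i+1}$ by appending $x_{t_{i+1}}$ to $\sigma_i$, appending nothing if it is already the last set. Put
$$u_i=|x_{t_{i+1}}\setminus W_i|.$$
If $t_{i+1}=t_*$, stop. Otherwise go on to stage $i+1$. In that case, since $o_i$ changes by at most one in each step of the path,
$$o_i(x_t)\ge b_i\qquad\text{for all }t\ge t_{i+1}.\tag{9}$$

We prove the estimates below by induction on the stage. In the same induction we check that each $\rho_{i+1}$ has at most $\nu^3$ vertices, and that we stop by stage $D$.

**Comparing $\sigma_i$ with $\rho_i$.** We have $\Psi(\rho_0)=0$ and $|y|-p\le L$. Maximality gives
$$\Psi(\sigma_0)\ge\kappa_0s_0-2\eta L,\qquad\Psi(\sigma_i)\ge\Psi(\rho_i)+\kappa_is_i\quad(i\ge1).\tag{10}$$
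In particular, (7) implies $s_0\le\nu^2$.

**The cost of returning to the path.** We claim that
$$\Psi(\rho_{i+1})\ge\Psi(\sigma_i)+(b-\eta)u_i-\eta s_i.\tag{11}$$
Let $z=x_{t_{i+1}}$. The last set of $\sigma_i$ is a $p$-subset of $W_i$, so at most $u_i+s_i$ vertices of $z$ lie outside it. Appending $z$ therefore incurs a swap penalty of at most $\eta(u_i+s_i)$.

It remains to show that each $v\in z\setminus W_i$ contributes at least $b$ to the rest of the score. We assign to $v$ some random pairs in $z$ that lie in no set of $\sigma_i$.

- *If $v\notin S_i\cup P$,* use the pairs from $v$ to $z\cap(S_i\cup P)$. There are at least $p-b_i$ of them, and $v$ costs $\nu$. The net gain is at least $b$, by (8).
- *If $v\in P\setminus S_i$,* use the pairs from $v$ to $(z\cap S_i)\setminus P$. There are at least $p-L-b_i$ of them, and $v$ costs $\nu-L$. The net gain is again at least $b$.
- *If $v\in S_i\setminus W_i$,* then $i\ge1$, because $S_0=W_0$. Let $B=(z\cap S_i)\setminus(S_{i-1}\cup P)$. By (9) for the previous stage,
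$$|B|=o_{i-1}(z)-o_i(z)\ge b_{i-1}-b_i=b.$$
A set of $\sigma_i$ that meets $B$ is not a set of $\sigma_{i-1}$, so it is contained in $W_i$. Hence $B\subseteq W_i$, and no set of $\sigma_i$ contains a pair from $v$ to $B$. Use these pairs. They are random because $B\cap P=\varnothing$, and $v$ incurs no new vertex cost.

No pair is assigned twice. A pair of the first kind has exactly one endpoint outside $S_i\cup P$. A pair of the second kind lies in $S_i\cup P$ and has exactly one endpoint outside $S_i$. A pair of the third kind lies in $S_i$ and has exactly one endpoint outside $W_i$. This proves (11).

**The sizes $s_i$ halve.** Suppose we do not stop at stage $i$. Then $\sigma_{i+1}$ is also an extension of $\rho_i$, and
$$|W_i(\sigma_{i+1})|=|W_i\cup W_{i+1}|\le|W_i|+u_i+s_{i+1}.$$
By maximality of $\sigma_i$, followed by (10) and (11),
$$\kappa_i(u_i+s_{i+1})\ge\Psi(\sigma_{i+1})-\Psi(\sigma_i)\ge(b-\eta)u_i-\eta s_i+\kappa_{i+1}s_{i+1}.$$
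Using (8) and $\kappa_{i+1}-\kappa_i=2\eta$, we get
$$u_i+s_{i+1}\le s_i/2.\tag{12}$$

**Closing the induction.** At stage $i$, inequality (12) for the earlier stages gives $s_i\le2^{-i}\nu^2$ and
$$|S_i|\le p+s_0+\sum_{i'<i}(u_{i'}+s_{i'+1})\le p+2\nu^2.$$
So $\rho_{i+1}$ has at most $2p+2\nu^2\le\nu^3$ vertices, and is indeed a certificate. If we do not stop at stage $i\le D$, then $u_i\ge b_i\ge1$ by (9). Hence $s_i\ge2$ by (12), which forces $i<2\ell=D$. So the construction stops by stage $D$.

Finally, $\kappa_i\ge\eta$, so (10) and (11) give $\Psi(\rho_1)\ge-2\eta L$ and $\Psi(\rho_{i+1})\ge\Psi(\rho_i)$ for $i\ge1$. The last of these certificates ends at $x$. ∎

*Proof of Proposition 6.* On the event (7), Lemma 8 bounds the number of gateways by
$$2^{2\eta L}\sum_{\sigma\text{ present}}2^{\Psi(\sigma)}.$$
By Markov's inequality, whp this sum is at most $n$ times its expectation. Apply Lemma 7. ∎

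## 5. Proof of the lower bounds

*Proof of Theorem 1.* Whp $G$ satisfies (1) and Proposition 6, and the sum in (2) is at most $n^{O(1)}2^{-\Delta}$. These events do not involve the process or $T$. Fix such a $G$.

Suppose $\tau\le T$. Then $X_\tau$ is a target, and all overlaps up to time $\tau$ are at most $r\le L$. If $|X_\tau|>p$, the last clique of size $p$ before time $\tau$ is a gateway. So by time $T$ the process has visited either a gateway or a target of size at most $p$. By Lemma 5,
$$\Pr(\tau\le T)\le n^8T\Lambda^{p-m}\Bigg(\frac{\#\text{gateways}}{\mu_m}+\sum_{y\text{ target clique}}\frac1{\bar\mu_{|y|}}\Bigg)\le T\Lambda^{O(\ell^3)}2^{-\Delta+O(\nu+L\ell)}.\qquad∎$$

*Proof of Corollary 2.* Here $(1-\alpha)\nu\le L\le\nu$. For parts 1 and 2 take $a=\varepsilon\nu$ and $r=\lfloor\gamma\nu\rfloor$, so that $\Delta\ge(\delta-o(1))\nu^2$.

For part 1, use $\Lambda\le T=\lfloor2^{c\nu^2/\ell^3}\rfloor$ with a small constant $c>0$. For part 2, use $\Lambda^{C\ell^3}\le\lambda_*^{C\ell^3}=2^{o(\nu^2)}$.

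For part 3, $T$ is polynomial, so Theorem 1 gives the bound $2^{-\Delta+O(\nu\ell^3)}$. Take $a=C'\sqrt{\nu\ell^3}$ and $r=C'\ell^3$, with $C'$ a sufficiently large integer constant. ∎

## 6. Proof of the upper bound

We bound the spectral gap of Jerrum's process by splitting the state space into hypercubes, in the spirit of the decomposition method [6].

Let $w(x)=\lambda^{|x|}$, and let $\pi\propto w$ be the stationary law. Let $\mathcal U$ be the family of cliques disjoint from $P$. For a set $U$ disjoint from $P$, let $P_U$ be its set of common neighbours in $P$. The state space is partitioned into the cubes
$$Q_U=\{U\cup S:S\subseteq P_U\}\qquad(U\in\mathcal U),$$
and $Q_U$ has total weight $w_U=\lambda^{|U|}(1+\lambda)^{|P_U|}$. Put
$$\Gamma=\max_{U'\in\mathcal U}\ \sum_{U\in\mathcal U,\ U\supseteq U'}\frac{w_U}{w_{U'}}.$$

**Lemma 9.** Let $\nu^4\le k\le n/2$. Whp, for all $\lambda\ge1$,
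$$\pi(Q_\varnothing)\ge1-1/n\qquad\text{and}\qquad\Gamma\le\lambda^{3\nu}\,2^{L^2/2+O(\nu+L\ell)}.$$

*Proof.* By a first-moment bound, whp every $U\in\mathcal U$ has at most $3\nu$ vertices. Then $|\mathcal U|\le n^{3\nu}$. Put $j_0=\lfloor\log k\rfloor-3\ell\ge1$ and $j_1=\lceil\nu\rceil$.

*Small $U'$.* Let $U'$ be any set disjoint from $P$ with $|U'|<j_0$, and let $v\notin P\cup U'$. The variable $|P_{U'}|-|P_{U'+v}|$ is binomial with mean $k2^{-|U'|-1}\ge\nu^3$. By Chernoff's bound and a union bound, whp it is at least $\nu^3/2$ for all such $U'$ and $v$. Hence, for $U'\in\mathcal U$ with $|U'|<j_0$,
$$\sum_{U\supsetneq U'}\frac{w_U}{w_{U'}}\le(n\lambda)^{3\nu}(1+\lambda)^{-\nu^3/2}\le\frac1n.$$
Taking $U'=\varnothing$ proves the first assertion.

*Large $U'$.* For $U\supseteq U'$ we always have $w_U/w_{U'}\le\lambda^{3\nu}$. So it suffices to show that each $j_0$-set lies in at most $2^{L^2/2+O(\nu+L\ell)}$ members of $\mathcal U$.

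Let $D_j$ be the largest number of common neighbours of a $j$-set in the graph $G-P$. Whp
$$D_j\le6\nu^2\,2^{j_1-j}\quad(j\le j_1),\qquad D_{j_1+i}\le4\nu^2/i\quad(1\le i\le3\nu-j_1).$$
Indeed, a binomial variable $Z$ satisfies $\Pr(Z\ge s)\le2^{-s}$ for $s\ge6\,\mathbb EZ$, and $\Pr(Z\ge s)\le(\mathbb EZ)^s$ for positive integers $s$. So each set violates its bound with probability at most $2^{-4\nu^2}$, and there are at most $2^{3\nu^2}$ sets.

A given $j_0$-set lies in at most $D_{j_0}\cdots D_{j-1}/(j-j_0)!$ members of $\mathcal U$ of size $j$. Since $j_1-j_0\le L+3\ell+2$, for $j\le j_1+1$ this number is at most
$$\Pi:=\prod_{j'=j_0}^{j_1}6\nu^2\,2^{j_1-j'}\le2^{L^2/2+O(L\ell+\ell^2)}.$$
For $j=j_1+1+i$ it is at most $\Pi\,(4\nu^2)^i/(i!)^2\le\Pi e^{4\nu}$. Summing over $j\le3\nu$ completes the proof. ∎

*Proof of Theorem 3.* For a function $f$ on cliques, put
$$\mathcal E(f)=\sum w(x)\big(f(x+v)-f(x)\big)^2,$$
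where the sum is over pairs of cliques $x$, $x+v$ with $v\notin x$. The Dirichlet form of the transition matrix $K$ with respect to $w$ is $\mathcal E/n$.

Let $f_U$ be the $w$-weighted mean of $f$ on $Q_U$, and let $\mathcal V_U=\sum_{x\in Q_U}w(x)(f(x)-f_U)^2$. On $Q_U$ the weight $w$ is proportional to a product measure. So the Efron–Stein inequality bounds $\mathcal V_U$ by the part of $\mathcal E(f)$ coming from pairs inside $Q_U$. Thus
$$\sum_U\mathcal V_U\le\mathcal E(f).\tag{13}$$

Order the vertices. For $U\ne\varnothing$, let $u$ be its largest vertex and $U^-=U-u$. The map $x\mapsto x-u$ injects $Q_U$ into $Q_{U^-}$ and divides weights by $\lambda$. By Jensen's inequality,
$$
\begin{aligned}
w_U(f_U-f_{U^-})^2&\le\sum_{x\in Q_U}w(x)(f(x)-f_{U^-})^2\\
&\le2\lambda\sum_{x\in Q_U}w(x-u)\big(f(x)-f(x-u)\big)^2+2\lambda\mathcal V_{U^-}.
\end{aligned}
$$
Each set equals $U^-$ for at most $n$ sets $U$. Summing and using (13),
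$$\sum_{U\ne\varnothing}w_U(f_U-f_{U^-})^2\le4\lambda n\,\mathcal E(f).$$
Write $f_U-f_\varnothing$ as a telescoping sum along $U,U^-,U^{--},\dots$, which has at most $n$ terms. Cauchy–Schwarz and the definition of $\Gamma$ give
$$\sum_Uw_U(f_U-f_\varnothing)^2\le n\Gamma\sum_{U\ne\varnothing}w_U(f_U-f_{U^-})^2\le4\lambda n^2\Gamma\,\mathcal E(f).$$
Adding (13), we get $\sum_xw(x)(f(x)-f_\varnothing)^2\le5\lambda n^2\Gamma\,\mathcal E(f)$. So the spectral gap is at least $1/(5\lambda n^3\Gamma)$.

We must also bound the negative eigenvalues. Since $k\le n/2$, whp every vertex has a non-neighbour. Then $K(x,x)\ge1/n$ for all $x\ne\varnothing$. Put
$$H=\langle f,f+Kf\rangle_w=\frac1n\sum w(x)\big(f(x)+f(x+v)\big)^2+2\sum_xw(x)K(x,x)f(x)^2.$$
We have $\sum_{x\ne\varnothing}w(x)f(x)^2\le nH/2$. For any vertex $v$, we also have
$$f(\varnothing)^2\le2\big(f(\varnothing)+f(\{v\})\big)^2+2f(\{v\})^2\le3nH.$$
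So every eigenvalue is at least $-1+1/(4n)$, and the absolute spectral gap is at least $1/(5\lambda n^3\Gamma)$.

Every state has stationary probability at least $(1+\lambda)^{-n}$. The standard spectral bound [7, Chapter 12] now gives, for every start $x$,
$$\|K^t(x,\cdot)-\pi\|_{\rm TV}\le(1+\lambda)^n\exp\big(-t/(5\lambda n^3\Gamma)\big).$$
By Lemma 9, this is at most $1/n$ for $t$ as in the theorem. The same lemma shows that $\pi$ is within $1/n$ of $\pi(\cdot\mid Q_\varnothing)$, which is the stated product measure. ∎

*Proof of Corollary 4.* Since $\lambda/(1+\lambda)\ge1/2$, the random subset in Theorem 3 has size at least $k/3$ whp. This gives the upper bound on $\tau_{\rm rec}$.

For the lower bounds, apply Theorem 1 with $a=L$ and $r=\lfloor L\rfloor$. Then $\tau\le\tau_{\rm rec}$ and $\Delta\ge(L^2-1)/2$. For Jerrum's process, $\Lambda^{C\ell^3}\le2^{O(\beta\nu)}$. This gives the displayed estimate, and statements 1 and 2 follow from it.

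For any of the three processes and polynomial $T$, Theorem 1 gives
$$\Pr(\tau_{\rm rec}\le T)\le2^{-L^2/2+O(\nu\ell^3)},$$
which proves the last assertion. ∎
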